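# The Round Complexity of Deterministic Distributed Submodular Maximization

Claude

*Autonomous unpublished manuscript*

## Abstract

The known constant-round MapReduce algorithms that approximate submodular maximization within a constant factor all rely on a random partition or a random sample of the data. We determine what this randomness is worth. We give a deterministic $(1-1/e-\epsilon)$-approximation for maximizing a monotone submodular function over a matroid of rank $k$ in $O_\epsilon(\log k)$ rounds, starting from an arbitrary placement of the data. We also prove that, with linear total memory, every deterministic constant-factor approximation needs $\Omega(\log k/\log\log k)$ rounds. This holds already for a cardinality constraint, however the algorithm moves or copies the data. For a cardinality constraint and any sufficiently large constant number $r$ of rounds, the best deterministic ratio is $k^{-\Theta(1/r)}$.

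## 1 Introduction

Many tasks in summarization, clustering and experimental design ask for a small subset of a large dataset that maximizes a submodular function. When the data is spread over many machines, the main cost is the number of communication rounds. Barbosa, Ene, Nguyễn and Ward [4] showed that $O(1/\epsilon)$ rounds suffice to come within $\epsilon$ of the ratio $1-1/e$ for any matroid constraint. That ratio is optimal for algorithms making polynomially many queries [16].

Their framework reassigns the elements to machines at random in every round. The other constant-round, constant-factor algorithms [1, 3, 10, 11, 14] also partition or sample at random. In the sequential setting randomness is unnecessary [5]. In the distributed setting its role has been understood only for restricted algorithms: composable core-sets fail on worst-case partitions [9], and so do few-round protocols that cannot redistribute the data [1]. These results leave open whether a deterministic algorithm can compute a good partition for itself. They also leave open whether it can achieve a constant factor in polylogarithmically many rounds.

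### 1.1 Our Contributions

We answer both questions. Throughout, $n$ is the size of the ground set, $k\ge 2$ is the maximum size of a solution, and the objective is monotone.

**A deterministic parallel continuous greedy algorithm.** The optimal ratio can be approached without randomness and without reshuffling the data.

**Theorem 5.1.** *For every fixed $\epsilon>0$ there is a deterministic $(1-1/e-\epsilon)$-approximation for any matroid constraint that uses $2^{O(1/\epsilon)}\log k$ rounds and memory $O_\epsilon(\sqrt{nk}\log k)$ per machine. Each machine makes polynomially many oracle queries.*

To our knowledge, the earlier deterministic constant-factor algorithms need $\Omega(k)$ rounds (simulating greedy) or one round per machine (simulating a streaming algorithm).

**Faster algorithms.** Fewer rounds are possible at a cost in the ratio.

**Theorem 6.1.** *For every integer $r\ge1$ there is a deterministic $O(r)$-round algorithm with ratio $\Omega(k^{-1/r})$ for a cardinality constraint. It uses memory $\tilde O(\sqrt{nk^{1+1/r}})$ per machine.*

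**A lower bound for all deterministic algorithms.** An algorithm has *replication* $D$ if, in each round, it stores at most $Dn$ copies of elements beyond the first copy of each. Linear total memory gives $D=O(1)$.

**Theorem 7.1.** *Let $0<c\le1$ and $k\le n/4$. A deterministic $r$-round algorithm with replication $D$ and at most $n^{1-c}$ elements per machine has ratio at most $18r\cdot k^{-c/(4r(1+2D))}$ for a cardinality constraint.*

The theorem places no limit on local computation or on the other information that machines exchange. For $D=O(1)$ it shows that even a $1/\mathrm{polylog}\,k$ approximation needs $\Omega(\log k/\log\log k)$ rounds. Thus the framework of [4] cannot be derandomized in constant rounds within its model, and the round count of Theorem 5.1 is optimal up to a factor $O_\epsilon(\log\log k)$.

| Type | Constraint | Rounds | Approx. | Citation |
|---|---|---|---|---|
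| randomized | matroid | $O(1/\epsilon)$ | $1-1/e-\epsilon$ | [4] |
| deterministic | cardinality | $2$ | $\Omega(k^{-1/2})$ | [3] |
| deterministic | cardinality | $O(r)$ | $\Omega(k^{-1/r})$ | Theorem 6.1 |
| deterministic | matroid | $O_\epsilon(\log k)$ | $1-1/e-\epsilon$ | Theorem 5.1 |
| deterministic, impossibility | cardinality | $r$ | at most $O(r)\,k^{-\Omega(1/r)}$ | Theorem 7.1 |

*Table 1: Distributed maximization of monotone submodular functions with linear total memory.*

We do not close the $\log\log k$ gap, and we do not know whether the exponential dependence on $1/\epsilon$ is needed. The lower bound gives nothing once $D$ reaches $\log k$.

### 1.2 Techniques

A random sample represents the elements that were not sampled. A deterministic choice need not: whatever a machine sends may turn out to be exactly the part of its data that is redundant. We make this outcome count as progress. Each machine sends a list chosen greedily so that its dyadic blocks have large value at all scales at once. The score of the list lies between $1$ and $O_\epsilon(\log k)$, and it behaves like the logarithm of an effective rank of the machine's data. If several consecutive lists each lose an $\epsilon$ fraction of their marginal value, then their union scores higher than they do individually. The greedy choice limits the score of this union, so the scores must fall.

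For the lower bound, we color the machines of each round and give every color class a private, recursively defined function. A single machine sees only a truncated additive function, which hides all later levels. Elements stored on several machines are the main difficulty. Discarding them would let the algorithm spend its memory on copying the survivors. We instead average over all colorings with suitable weights, so that half of the elements remain candidates until the end.

### 1.3 Related Work

Two-round distributed greedy was introduced in [15]. Its worst-case ratio is $\Theta(1/\min\{\sqrt k,m\})$ on $m$ machines [3]. Indyk et al. [9] proved an $O(\log k/\sqrt k)$ barrier for composable core-sets, which random partitions avoid [3, 14]. Kumar et al. [10] and Liu and Vondrák [11] combine sampling with threshold greedy (see also [2]).

The closest work is by Assadi and Khanna [1], who study a fixed adversarial partition in which machines talk to a coordinator. For coverage functions they prove an $\Omega(\log k/\log\log k)$ round lower bound for communication-efficient protocols. They also give an $r$-round protocol, specific to coverage, that loses a factor $O(rk^{1/(r+1)})$. Their lower bound holds for randomized protocols, so it cannot extend to algorithms that may reshuffle the data. Our construction shares with [1, 9] the idea of hiding private value behind a shared part. Our algorithms work in their model as well.

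Section 5 follows the deterministic continuous greedy scheme of Buchbinder and Feldman [6] and uses their rounding theorem. Fixing an element's weight when it is accepted is a device from streaming algorithms [7]. Summing the values of subsamples over many scales is reminiscent of the potential of Filmus and Ward [8].

## 2 The model

We use the MPC model as in [4]. Machines have memory $S$, the total memory is $O(n)$, and each machine sends and receives $O(S)$ words per round. We assume $k\le n^{1-\Omega(1)}$. Elements are opaque records, and a machine can query the value and independence oracles only on sets of elements that it stores. Without some such restriction, one machine could solve the problem alone.

Our algorithms split the ground set $V$ arbitrarily into $m$ nearly equal blocks, one per machine. They proceed in *steps* of two rounds: the machines send elements to a coordinator, and the coordinator broadcasts its state. If these messages have at most $\kappa$ words each, taking $m\approx\sqrt{n/\kappa}$ gives $S=O(\sqrt{n\kappa})$ and linear total memory.

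## 3 Preliminaries

A *polymatroid function* is a monotone submodular function $g$ with $g(\emptyset)=0$. We may assume that the objective $f$ is one, and we write $\mathrm{OPT}$ for the optimal value. Define
$$g(A\mid B)=g(A\cup B)-g(B),\qquad I_g(A;B)=g(A)-g(A\mid B)=g(B)-g(B\mid A).$$
Non-negative combinations of polymatroid functions are polymatroid functions. So are $g(\cdot\mid B)$ and $\min\{g,v\}$ for $v\ge0$. Logarithms are in base 2.

The next two lemmas are standard (see [12]). For $\tau>0$ and a set $K$, let
$$g^\tau_K(A)=\min_{T\subseteq A}\big(g(T\mid K)+\tau|A\setminus T|\big).$$
This can be evaluated deterministically with polynomially many queries by submodular minimization [17].

**Lemma 3.1.** *If $g$ is a polymatroid function, so is $g^\tau_K$. Moreover $g^\tau_K\le g(\cdot\mid K)$ and $g^\tau_K(e)=\min\{\tau,g(e\mid K)\}$. If $K\subseteq K'$, then $g^\tau_K-g^\tau_{K'}$ is monotone.*

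**Proof:** Let $\Psi(A,K)=\min_T\,(g(T\cup K)+\tau|A\setminus T|)$, where $T$ ranges over all sets. Since $g$ is monotone, $g^\tau_K(A)=\Psi(A,K)-g(K)$. Clearly $\Psi$ is monotone in $A$. Take minimizers $T,T'$ for $(A,K)$ and $(A',K')$. Using $T\cup T'$ and $T\cap T'$ as candidates gives
$$\Psi(A,K)+\Psi(A',K')\ge\Psi(A\cup A',K\cup K')+\Psi(A\cap A',K\cap K').$$
The case $K=K'$ is submodularity. The case $A'\subseteq A$, $K\subseteq K'$ is the last claim. The other claims are immediate. $\square$

**Lemma 3.2.** *Let $u$ be additive. Let $g\ge0$ be monotone and submodular with $g(e\mid A)\le u(e)$ for all $e$ and $A$. Then $\min\{u,g\}$ is a polymatroid function.*

**Proof:** The minimum is monotone and vanishes at $\emptyset$. If the same function attains it at $A$ and at $B$, the submodular inequality is inherited. Otherwise use $u(A)+g(B)\ge u(A\cap B)+g(A\cup B)$, which holds because $g(A\mid B)\le u(A\setminus B)$. $\square$

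**Lemma 3.3** ([6], Theorem 1.2). *Let $R$ be the union of a random subfamily of $p$ given sets, each included independently with a given probability. Suppose that $(\Pr[e\in R])_{e\in V}$ lies in the matroid polytope. Then a deterministic algorithm finds an independent set of value at least $\mathbf E[f(R)]$ using $2^p\,\mathrm{poly}(n)$ oracle queries.*

## 4 Generic Deterministic Filter

In this section we study one machine holding a set $B$ of items. In step $s$ it sees a polymatroid function $h_s$ on $B$. In the applications, $h_s$ measures marginal value given the coordinator's current choices, scaled so that the threshold of interest is $1$. The *live* items are $N_s=\{e\in B:h_s(e)=1\}$. Fix an integer $\ell\ge1$ and reals $\Lambda\ge1$ and $\sigma\in[0,1)$. Let $d=\ell+\lceil\log\Lambda\rceil$.

**The offer.** If $N_s\ne\emptyset$, the machine builds a list $e_1,\dots,e_{2^d}$ of live items, with repetitions allowed. For $0\le i\le d$, cut the positions into consecutive *$i$-blocks* of length $2^i$. Let $P_i(p)$ be the set of items placed before position $p$ in the $i$-block of $p$. For $p=1,\dots,2^d$ in order, choose
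$$e_p\in\arg\max_{e\in N_s}\ \sum_{i=0}^d h_s(e\mid P_i(p)).$$
We call this list the *offer* of step $s$.

We assume that $h_1,\dots,h_{t+1}$ have the following properties.

1. (Bounded) $h_s(e)\le1$ for all $e\in B$, and $h_s(B)\le\Lambda$.
2. (Diminishing) $h_s-h_{s+1}$ is monotone for $s\le t$.
3. (Discounted offers) For $s\le t$, we have $N_s\neq\emptyset$, and every item $e$ in the offer of step $s$ satisfies $h_{s+1}(e)\le\sigma$.

By property 2, values and marginal values never increase with $s$. In particular $N_{s+1}\subseteq N_s$. The discount in property 3 is required only for the items that were offered.

**Theorem 4.1.** *(1) If $\sigma\le1-8/\ell$, then $t\le(d+1)2^\ell$. (2) If $\sigma\le2^{-\ell}$ and $\ell\ge5$, then $t\le1+d/(\ell-4)$.*

**The analysis.** Randomness appears only in the proof. A *chain* is a random sequence of sets $X=(X_0,\dots,X_d)$ such that $X_{i+1}=X_i\cup X_i'$ for some random set $X'_i$ distributed like $X_i$. A termwise union of independent chains is a chain. For a polymatroid function $g$ and a random set $W$ independent of $X$, subadditivity gives
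$$\mathbf E[g(X_{i+1}\mid W)]\le2\,\mathbf E[g(X_i\mid W)].\tag{1}$$
The *score* of $X$ under $g$ is $\Phi_g(X)=\sum_{i=0}^d2^{-i}\,\mathbf E[g(X_i)]$.

The offer of step $s$ defines a chain $T^s$. Pick a uniformly random position, and let $T^s_i$ be the set of items in its $i$-block. The sibling block serves as $X_i'$.

We extend $T^s$ to the indices $-\ell\le i<0$. Draw $\xi$ uniformly from $[0,1]$, and let $T^s_i=T^s_0$ if $\xi\le2^i$ and $T^s_i=\emptyset$ otherwise. The chain condition holds at these indices too, using the event $2^i<\xi\le2^{i+1}$. Hence $Y^s_i=T^s_{i-\ell}$, for $0\le i\le d$, is also a chain, and $\mathbf E|Y^s_0|=2^{-\ell}$. Chains from different steps are drawn independently.

Our potential is $\Phi_s=\Phi_{h_s}(T^s)$. Its term for $i=0$ equals $1$, and every term is at most $1$. So $1\le\Phi_s\le d+1$.

**Lemma 4.2.** *For every $e\in N_s$, we have $\sum_{i=0}^d\mathbf E[h_s(e\mid T^s_i)]\le\Phi_s$.*

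**Proof:** Given the random position $p$, we have $P_i(p)\subseteq T^s_i$. By submodularity and the choice of $e_p$,
$$\sum_i h_s(e\mid T_i^s)\le\sum_ih_s(e\mid P_i(p))\le\sum_ih_s(e_p\mid P_i(p)).$$
Over the positions of one $i$-block, the terms $h_s(e_p\mid P_i(p))$ sum to the value of that block. Their average over all $p$ is therefore $2^{-i}\,\mathbf E[h_s(T^s_i)]$. $\square$

The next lemma is the key estimate. It bounds the overlap of two independent chains, summed over all scales, independently of the number of scales.

**Lemma 4.3.** *For independent chains $X,W$ and a polymatroid function $g$,*
$$\sum_{i=0}^d2^{-i}\,\mathbf E[I_g(X_i;W_i)]\le2\,\mathbf E[g(X_0)]+\mathbf E[g(W_0)].$$

**Proof:** Let $a_i=\mathbf E[g(X_i\mid W_i)]$, $b_i=\mathbf E[g(W_i\mid X_i)]$ and $c_i=\mathbf E[I_g(X_i;W_i)]$. By (1),
$$\mathbf E[I_g(X_{i+1};W_i)]-c_i=b_i-\mathbf E[g(W_i\mid X_{i+1})]\le b_i-b_{i+1}/2,$$
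$$c_{i+1}-\mathbf E[I_g(X_{i+1};W_i)]=\mathbf E[g(X_{i+1}\mid W_i)]-a_{i+1}\le2a_i-a_{i+1}.$$
Put $y_i=2^{-i}c_i$ and $z_i=2^{-i}(2a_i+b_i)$, both non-negative. Adding the two lines and multiplying by $2^{-i}$ gives $2y_{i+1}-y_i\le z_i-z_{i+1}$. Summing over $0\le i<d$ yields
$$\sum_{i=0}^dy_i\le2y_0+z_0=2(a_0+c_0)+b_0.$$
Finally, $a_0+c_0=\mathbf E[g(X_0)]$ and $b_0\le\mathbf E[g(W_0)]$. $\square$

It follows that no chain of live items scores much higher than the offer.

**Lemma 4.4.** *Let $u\ge s$, and let $U$ be a chain independent of $T^s$ with $U_0\subseteq N_s$. Then*
$$\Phi_{h_u}(U)\le\mathbf E|U_0|\cdot(\Phi_s+2)+\mathbf E[h_u(T^s_0)].$$

**Proof:** Write $h_u(U_i)=h_u(U_i\mid T^s_i)+I_{h_u}(U_i;T^s_i)$. By (1), subadditivity and property 2,
$$2^{-i}\,\mathbf E[h_u(U_i\mid T^s_i)]\le\mathbf E[h_u(U_0\mid T^s_i)]\le\mathbf E\sum_{e\in U_0}h_s(e\mid T^s_i).$$
By Lemma 4.2, these terms sum to at most $\mathbf E|U_0|\cdot\Phi_s$. By Lemma 4.3, the overlap terms contribute at most $2\,\mathbf E|U_0|+\mathbf E[h_u(T_0^s)]$. $\square$

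**Lemma 4.5.** *Let $u\le t$. Then $\Phi_{h_u}(Y^u)\ge2^{-\ell}(\Phi_u+\ell-1)$. If $W$ is a chain independent of $T^u$ with $\mathbf E|W_0|\le1$, then*
$$\sum_{i=0}^d2^{-i}\,\mathbf E[I_{h_{u+1}}(Y^u_i;W_i)]\le2^{-\ell}(\sigma\ell+3).$$

**Proof:** Write $T=T^u$. We have $\Phi_{h_u}(Y^u)=2^{-\ell}\sum_{j=-\ell}^{d-\ell}2^{-j}\,\mathbf E[h_u(T_j)]$. Each of the $\ell$ terms with $j<0$ equals $1$. The terms of $\Phi_u$ with $j>d-\ell$ sum to at most $\Lambda2^{\ell-d}\le1$. This proves the first claim.

Let $g=h_{u+1}$ and $\alpha_j=2^{-j}\,\mathbf E[g(T_j)]$. By property 3, $0\le\alpha_j\le\sigma$. Applying (1) $\ell$ times gives $\mathbf E[g(T_{i-\ell}\mid W_i)]\ge2^{-\ell}\,\mathbf E[g(T_i\mid W_i)]$. Hence
$$2^{-i}\,\mathbf E[I_g(T_{i-\ell};W_i)]\le2^{-\ell}\big(\alpha_{i-\ell}-\alpha_i+2^{-i}\,\mathbf E[I_g(T_i;W_i)]\big).$$
Summed over $i$, the differences telescope to at most $\sigma\ell$. The last terms total at most $3$ by Lemma 4.3. $\square$

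**Proof of Theorem 4.1:** *Part (1).* Let $L=2^\ell$ and suppose that $s+L\le t$. For $s<u\le s+L+1$, let $W^u=Y^u\cup\dots\cup Y^{s+L}$, where $W^{s+L+1}$ is empty. Each $W^u$ is a chain with $W_0^u\subseteq N_s$ and $\mathbf E|W_0^u|\le1$. By Lemma 4.4,
$$\Phi_{h_s}(W^{s+1})\le\Phi_s+3.\tag{2}$$

For a lower bound on the same score, take any sets $Y$ and $W$. Property 2 gives
$$\begin{aligned}h_u(Y\cup W)-h_{u+1}(W)&=(h_u-h_{u+1})(Y\cup W)+h_{u+1}(Y\mid W)\\&\ge(h_u-h_{u+1})(Y)+h_{u+1}(Y\mid W)\\&=h_u(Y)-I_{h_{u+1}}(Y;W).\end{aligned}$$
Apply this with $Y=Y_i^u$ and $W=W_i^{u+1}$, and sum over $u=s+1,\dots,s+L$. The left sides telescope to $h_{s+1}(W_i^{s+1})\le h_s(W_i^{s+1})$. Now take expectations, multiply by $2^{-i}$ and sum over $i$. By Lemma 4.5,
$$\Phi_{h_s}(W^{s+1})\ge\frac1L\sum_{u=s+1}^{s+L}\Phi_u+(1-\sigma)\ell-4.\tag{3}$$

Since $(1-\sigma)\ell\ge8$, inequalities (2) and (3) show that some $u\in\{s+1,\dots,s+L\}$ has $\Phi_u\le\Phi_s-1$. If $t>(d+1)L$, we can repeat this argument $d+1$ times starting from $s=1$. That contradicts $1\le\Phi_u\le d+1$.

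*Part (2).* For $s<t$, apply Lemma 4.5 and then Lemma 4.4 to the chain $Y^{s+1}$:
$$2^{-\ell}(\Phi_{s+1}+\ell-1)\le\Phi_{h_{s+1}}(Y^{s+1})\le2^{-\ell}(\Phi_s+2)+\sigma\le2^{-\ell}(\Phi_s+3).$$
So the potential drops by at least $\ell-4$ in every step. $\square$

## 5 A Deterministic Parallel Continuous Greedy Algorithm

We now apply the filter to matroid constraints. Assume that $1/\epsilon\ge10$ is an integer, and discard all loops.

In one initial step, the coordinator learns $\Delta=\max_ef(e)$. It also learns the rank $k$, from a basis of each block. We may assume $\Delta>0$. Since $\Delta\le\mathrm{OPT}\le k\Delta$, one of the values $v=2^i\Delta$ with $0\le i\le\lceil\log k\rceil$ satisfies
$$\mathrm{OPT}\le v\le2\,\mathrm{OPT}.$$
We run all these guesses in parallel on the same blocks and return the best result. For guess $v$ we replace $f$ by $\min\{f,v\}$. For the correct guess, this changes the value of no independent set.

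**One greedy update.** The subroutine $\mathsf{Split}(g)$ takes a polymatroid function $g\le v$. Let $q=\epsilon^{-2}$. Its items are the pairs $(e,j)\in V\times[q]$, and each machine holds the pairs of its own elements. For a set $A$ of items, define
$$A_j=\{e:(e,j)\in A\},\qquad G(A)=\sum_jg(A_j),\qquad\mathrm{rk}(A)=\text{the rank of }\bigcup_jA_j.$$
Then $\mathrm{rk}$ is the rank function of a matroid on the items.

Let $\Theta=\{v,(1-\epsilon)v,(1-\epsilon)^2v,\dots\}$, ending with the first value $\theta_{\min}\le\epsilon v/k$. The coordinator keeps a set $A$ of accepted items, initially empty, with weights $w(a)\in\Theta$. Let $A^\theta$ be the accepted items of weight at least $\theta$. For $\theta\in\Theta$ and $\tau=\theta/(1-\epsilon)$, define
$$h^\theta(X)=\tfrac12\Big(\tfrac1\tau\,G^\tau_A(X)+\mathrm{rk}(X\mid A^\theta)\Big).$$
An item $a$ is live for $h^\theta$ exactly when $G(a\mid A)\ge\theta/(1-\epsilon)$ and $\mathrm{rk}(a\mid A^\theta)=1$.

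Set $\ell=16/\epsilon$ and $\Lambda=k/\epsilon^3$. Repeat the following step until no item is live for any $\theta$.

1. For each $\theta$, every machine with a live item for $h^\theta$ sends its offer to the coordinator.
2. The coordinator scans the received items. For an item $a$, let $\theta$ be the largest value in $\Theta$ with $\theta\le G(a\mid A)$. If this value exists and $\mathrm{rk}(a\mid A^\theta)=1$, the coordinator adds $a$ to $A$ with weight $\theta$.
3. The coordinator broadcasts $A$ and its weights.

At the end, the coordinator greedily selects a maximum-weight independent set $J\subseteq A$. Thus $|J\cap A^\theta|=\mathrm{rk}(A^\theta)$ for every $\theta$. It returns $J_1,\dots,J_q$, which are disjoint and have an independent union.

**The algorithm.** Let $\delta=\epsilon^3$ and $R_0=\emptyset$. For $t=1,\dots,1/\delta$, call $\mathsf{Split}(g_t)$ with $g_t(X)=\mathbf E[f(X\mid R_{t-1})]$. Let $R_t$ be the random set obtained from $R_{t-1}$ by adding each returned set independently with probability $\delta$.

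Nothing is sampled. The machines store the at most $\epsilon^{-5}$ returned sets and compute the expectations exactly. Finally, the coordinator rounds $R_{1/\delta}$ by Lemma 3.3, applied to the restriction to the returned elements.

**Theorem 5.1.** *For every fixed $\epsilon>0$ there is a deterministic $(1-1/e-\epsilon)$-approximation for any matroid constraint that uses $2^{O(1/\epsilon)}\log k$ rounds and memory $O_\epsilon(\sqrt{nk}\log k)$ per machine. Each machine makes polynomially many oracle queries.*

**The analysis.** We first bound the number of steps of $\mathsf{Split}$ and then the value of its output.

**Lemma 5.2.** *$\mathsf{Split}$ stops after $2^{O(1/\epsilon)}\log k$ steps.*

**Proof:** Fix a machine and a value $\theta$, and let $h_s$ be $h^\theta$ at the start of step $s$. Property 1 holds because $G/\tau\le qv/\tau\le k/\epsilon^3$ and $\mathrm{rk}\le k$. The sets $A$ and $A^\theta$ only grow, so property 2 follows from Lemma 3.1 and the submodularity of $\mathrm{rk}$.

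After an item $a$ is scanned, every $\theta\in\Theta$ satisfies $G(a\mid A)<\theta$ or $\mathrm{rk}(a\mid A^\theta)=0$. Indeed, if $a$ was accepted, its marginal value is now zero. If it was rejected at a value $\theta'$, the first alternative holds for $\theta>\theta'$ and the second for $\theta\le\theta'$. If no value $\theta'$ existed, the first alternative holds for all $\theta$.

Both alternatives persist, and each gives $h^\theta(a)\le1-\epsilon/2$. So property 3 holds with $\sigma=1-\epsilon/2=1-8/\ell$, and Theorem 4.1(1) applies. $\square$

**Lemma 5.3.** *For every independent set $O\subseteq V$, we have $\sum_jg(J_j)\ge g(O)-4\epsilon v$.*

**Proof:** When an item $a$ is accepted, its marginal value lies between $w(a)$ and $w(a)/(1-\epsilon)$. Hence $\sum_jg(J_j)=G(J)\ge w(J)$ and $G(A)\le w(A)/(1-\epsilon)$.

The accepted items of weight exactly $\theta$ are independent, so there are at most $|J\cap A^\theta|$ of them. Therefore
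$$w(A)\le\sum_{\theta}\theta\,|J\cap A^\theta|=\sum_{a\in J}\sum_{\theta\le w(a)}\theta\le w(J)/\epsilon.$$
Since $q=\epsilon^{-2}$, we can fix an index $j$ with $g(A_j)\le\epsilon\,w(J)/(1-\epsilon)$.

For $o\in O$, let $\theta(o)$ be the largest value in $\Theta$ that is at most $(1-\epsilon)g(o\mid A_j)$, or $0$ if there is none. No item is live at the end. So for each $\theta\in\Theta$, the independent set $\{(o,j):\theta(o)\ge\theta\}$ is spanned by $A^\theta$, and it has at most $|J\cap A^\theta|$ items. It follows that $\sum_o\theta(o)\le w(J)$.

We also have $(1-\epsilon)g(o\mid A_j)\le\theta(o)/(1-\epsilon)+\theta_{\min}$. Thus
$$g(O)\le g(A_j)+\sum_{o\in O}g(o\mid A_j)\le\frac{\epsilon\,w(J)}{1-\epsilon}+\frac{w(J)}{(1-\epsilon)^2}+\frac{\epsilon v}{1-\epsilon}.$$
This gives $w(J)\ge(1-3\epsilon)g(O)-\epsilon v\ge g(O)-4\epsilon v$. $\square$

**Proof of Theorem 5.1:** Consider the correct guess $v$, and let $O$ be optimal. In iteration $t$, the probability that $J_j$ is the only set added is $\delta(1-\delta)^{q-1}\ge\delta(1-\epsilon)$. By Lemma 5.3,
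$$\mathbf E[f(R_t)]-\mathbf E[f(R_{t-1})]\ge\delta\big(g_t(O)-5\epsilon v\big)\ge\delta\big((1-10\epsilon)\mathrm{OPT}-\mathbf E[f(R_{t-1})]\big).$$
Hence $\mathbf E[f(R_{1/\delta})]\ge(1-1/e)(1-10\epsilon)\mathrm{OPT}$.

The marginal probabilities of $R_{1/\delta}$ are dominated by the average of the indicator vectors of $1/\delta$ independent sets. They therefore lie in the matroid polytope, and Lemma 3.3 applies. Rescaling $\epsilon$ gives the ratio, and Lemma 5.2 gives the number of rounds.

Each offer has $2^d=O_\epsilon(k)$ items, and $|A|\le k|\Theta|$. There are $O(\log k)$ guesses and $|\Theta|=O_\epsilon(\log k)$. So messages have size $\kappa=O_\epsilon(k\log^2k)$, and the memory bound follows from Section 2. For fixed $\epsilon$, every function used can be evaluated with polynomially many queries. $\square$

## 6 Faster Algorithms

If the coordinator accepts items far below the threshold, the second part of Theorem 4.1 applies.

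**Theorem 6.1.** *For every integer $r\ge1$ there is a deterministic $O(r)$-round algorithm with ratio $\Omega(k^{-1/r})$ for a cardinality constraint. It uses memory $\tilde O(\sqrt{nk^{1+1/r}})$ per machine.*

**Proof:** Guess $v$ and truncate $f$ as in Section 5. Let $\tau=v/(4k)$, $\Lambda=4k$ and $\ell=5+\lceil(\log k)/r\rceil$. The coordinator keeps a set $K$, initially empty, and the machines make offers for $h=f^\tau_K/\tau$. The coordinator scans the offers and adds $e$ to $K$ whenever $f(e\mid K)\ge2^{-\ell}\tau$. The algorithm stops as soon as $|K|=k$ or no element is live.

In every completed step, properties 1–3 hold with $\sigma=2^{-\ell}$. By Theorem 4.1(2), there are at most $2+d/(\ell-4)=O(r)$ steps. Each offer has $2^d=O(k^{1+1/r})$ elements, which gives the memory bound.

Consider the correct guess. If $|K|=k$, then $f(K)\ge2^{-\ell}v/4\ge k^{-1/r}\,\mathrm{OPT}/256$. Otherwise every marginal value is below $\tau$, so $f(K)\ge\mathrm{OPT}-k\tau\ge\mathrm{OPT}/2$. $\square$

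## 7 A Lower Bound for Deterministic Algorithms

We prove the lower bound in a model that only strengthens the algorithm. In round $t$, the algorithm names an indexed family $\mathcal X_t$ of subsets of $V$, which we call machines. Each has size at most $S$. The algorithm then learns $f(A)$ for every subset $A$ of every machine. Its choices may depend arbitrarily on all earlier answers. After round $r$ it outputs any set $Z$ with $|Z|\le k$.

An element that lies on no machine is given a singleton machine. Let $\deg_t(e)\ge1$ be the number of machines of $\mathcal X_t$ that contain $e$. Replication $D$ means that $\sum_e(\deg_t(e)-1)\le Dn$ for every $t$.

**Theorem 7.1.** *Let $0<c\le1$ and $k\le n/4$. A deterministic $r$-round algorithm with replication $D$ and at most $n^{1-c}$ elements per machine has ratio at most $18r\cdot k^{-c/(4r(1+2D))}$ for a cardinality constraint.*

**Parameters.** Let $\gamma=c/(4r(1+2D))$ and
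$$b=\Big\lfloor\big(k^{c/2}/2\big)^{1/(2r(1+2D))}\Big\rfloor.$$
If $b<2$, then $k^\gamma<3$ and the theorem is trivial. So assume $b\ge2$, which implies $b\ge k^\gamma/3$. Set
$$\beta=1/b,\qquad M=b^2,\qquad Q=M^{r(1+2D)}\le k^{c/2}/2,\qquad C_t=2k/M^t.$$

**The construction.** We first define a function $f$ from given $\mathcal X_1,\dots,\mathcal X_r$ and $Z$. We then show that an adversary can answer according to $f$ before it knows the later rounds.

Let $x_t(e)=\sum_{u\le t}(\deg_u(e)-1)$ and $V_t=\{e:x_t(e)\le2Dr\}$. The sets $V_t$ decrease with $t$, and $|V_r|\ge n/2$ by Markov's inequality.

A *history* of length $t$ is a sequence $\omega=(\chi_1,a_1,\dots,\chi_t,a_t)$, where $\chi_u:\mathcal X_u\to[M]$ is a coloring and $a_u\in[M]$ is a color. An element $e$ is *active* for $\omega$ if $e\in V_t$ and, for each $u\le t$, every machine of $\mathcal X_u$ containing $e$ has color $a_u$ under $\chi_u$. Let $w_\omega$ be the additive function that gives weight $M^{x_t(e)}$ to active elements and $0$ to all others. The empty history gives every element weight $1$.

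Let $\omega$ have length $t-1$, and let $\chi$ be a uniformly random coloring of $\mathcal X_t$. The machines containing $e$ all get the same color with probability $M^{1-\deg_t(e)}$. Hence
$$\mathbf E_\chi\sum_{a=1}^Mw_{\omega\chi a}(e)=\begin{cases}w_\omega(e)&\text{if }e\in V_t,\\0&\text{otherwise.}\end{cases}\tag{4}$$

For $\omega$ of length $r$, let $g_\omega(A)=w_\omega(A\setminus Z)$. For $\omega$ of length $t-1$ with $1\le t\le r$, let
$$g_\omega(A)=\mathbf E_\chi\min\Big\{\sum_aw_{\omega\chi a}(A),\ \ \tfrac{1-\beta}{\beta}C_t+\sum_a\min\big\{C_t,\ \beta w_{\omega\chi a}(A)+(1-\beta)g_{\omega\chi a}(A)\big\}\Big\}.\tag{5}$$
The objective $f$ is $g_\omega$ for the empty history.

**Lemma 7.2.** *Each $g_\omega$ is a polymatroid function with $g_\omega\le w_\omega$.*

**Proof:** We use downward induction on the length of $\omega$. The claim is clear for length $r$. In (5), the second argument of the outer minimum is non-negative, monotone and submodular. The marginal value of $e$ in it is at most $\sum_aw_{\omega\chi a}(e)$. By Lemma 3.2, the minimum is a polymatroid function for every $\chi$, and so is its average. The bound $g_\omega\le w_\omega$ follows from (4). $\square$

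**Lemma 7.3.** *If $A\subseteq X\in\mathcal X_t$, then $f(A)$ is determined by $A$ and $\mathcal X_1,\dots,\mathcal X_t$.*

**Proof:** Fix $\omega$ of length $t-1$ and a coloring $\chi$. For $a\ne\chi(X)$, no element of $A$ is active for $\omega\chi a$, so $w_{\omega\chi a}(A)=g_{\omega\chi a}(A)=0$. Let $y=w_{\omega\chi a}(A)$ for $a=\chi(X)$.

If $y\le C_t/\beta$, the inner minimum in (5) is at least $\beta y$. The second argument is then at least $(1-\beta)y+\beta y=y$.

If $y\ge C_t/\beta$, the inner minimum equals $C_t$. The second argument then equals $C_t/\beta$.

In both cases the outer minimum is $\min\{y,C_t/\beta\}$. So $g_\omega(A)$ depends only on $A$ and the first $t$ families. The recursion (5) computes $f(A)$ from these values using only $\mathcal X_1,\dots,\mathcal X_{t-1}$. $\square$

In round $t$, the adversary answers with the values given by Lemma 7.3. Once the algorithm outputs $Z$, the function $f$ is fully defined and agrees with every answer. Since the algorithm is deterministic, it outputs $Z$ on the fixed input $f$.

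**Lemma 7.4.** *$f(Z)\le3r\beta k$.*

**Proof:** For $\omega$ of length $t-1$, equations (4) and (5) give
$$g_\omega(Z)\le C_t/\beta+\beta w_\omega(Z)+\mathbf E_\chi\sum_ag_{\omega\chi a}(Z).$$
We unroll this inequality. At level $t$ there are $M^{t-1}$ color sequences. By (4), their weights on $Z$ sum to at most $k$ in expectation. Histories of length $r$ contribute nothing. Since $M=\beta^{-2}$,
$$f(Z)\le\sum_{t=1}^r\big(M^{t-1}C_t/\beta+\beta k\big)=3r\beta k.\qquad\square$$

**Lemma 7.5.** *Some set of $k$ elements has value at least $k/2$.*

**Proof:** Let $U=V_r\setminus Z$, so that $|U|\ge n/4\ge k$. Let $O$ be a uniformly random $k$-subset of $U$. Write $z^+=\max\{z,0\}$.

By Lemma 7.2, the quantity $\beta w_{\omega\chi a}(O)+(1-\beta)g_{\omega\chi a}(O)$ lies between $g_{\omega\chi a}(O)$ and $w_{\omega\chi a}(O)$. Both arguments of the outer minimum in (5) are at least the sum of the inner minima. Hence
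$$g_\omega(O)\ge\mathbf E_\chi\sum_a\Big(g_{\omega\chi a}(O)-\big(w_{\omega\chi a}(O)-C_t\big)^+\Big).$$
Unrolling this and using (4) with $O\subseteq V_r\setminus Z$ gives
$$\mathbf E[f(O)]\ge k-\sum_{t=1}^r\ \sum_{a_1,\dots,a_t}\mathbf E\big[(w_\omega(O)-C_t)^+\big].\tag{6}$$
Here $\omega=(\chi_1,a_1,\dots,\chi_t,a_t)$, and the expectation is over $O$ and independent uniform colorings.

Fix $t$ and the colors $a_1,\dots,a_t$. Each $e\in U$ has $\mathbf E[w_\omega(e)]=M^{-t}$ and $w_\omega(e)\le M^{2Dr}$. So $w_\omega(O)$ has mean $\mu=k/M^t=C_t/2$.

To bound its variance, note that two elements that never share a machine have independent weights. Such pairs contribute at most $\mu^2$ to the second moment. Every other pair, including the pairs $(e,e)$, has $\mathbf E[w_\omega(e)w_\omega(e')]\le M^{2Dr-t}$.

An element of $U$ lies on at most $r(1+2D)\le Q/2$ machines over all rounds. It therefore shares a machine with at most a fraction $\varphi=(Q/2)S/|U|\le2Qn^{-c}$ of $U$. It follows that
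$$\mathrm{Var}[w_\omega(O)]\le(k+k^2\varphi)M^{2Dr-t}.$$

For every real $y$ we have $(y-2\mu)^+\le(y-\mu)^2/(4\mu)$. There are $M^t$ color sequences, so the total subtracted in (6) is at most
$$\sum_{t=1}^r\frac{(1+k\varphi)M^{2Dr+t}}4\le\frac{(1+k\varphi)Q}2\le\frac k2.$$
The last step uses $Q\le k/2$ and $\varphi Q\le2Q^2n^{-c}\le1/2$. $\square$

**Proof of Theorem 7.1:** By Lemmas 7.2 and 7.3, the algorithm outputs $Z$ on the monotone submodular function $f$. By Lemmas 7.4 and 7.5, $f(Z)/\mathrm{OPT}\le6r/b\le18r\,k^{-\gamma}$. $\square$
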